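\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\he}{ht}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\eq}{eq}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\seq}[3]{#1_{#2}, \dotsc, #1_{#3}}

\title{A Short Proof for the Weighted HOM-Problem\\
  over the Nonnegative Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Tree homomorphisms need not preserve regularity, and the HOM-problem
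  is to recognize the instances in which they do.  \textsc{Maletti},
  \textsc{N\'asz}, and \textsc{Paul} solved this problem in polynomial
  time for $\N$-weighted tree languages and nondeleting, nonerasing
  tree homomorphisms.  Here a short, self-contained proof of their
  theorem is given.  It rests on one recurrence and elementary linear
  algebra, and it needs neither automata with constraints nor
  \textsc{Ramsey}'s theorem.
\end{abstract}

\section{Introduction}
Weighted tree automata extend finite automata in two directions: they
read trees instead of words, and they return a number instead of a
truth value.  The mappings they compute are the regular weighted tree
languages, which are surveyed in~\cite{FV09}.  If the weights lie in a
field, then these mappings can be studied by linear
algebra~\cite{BR82}, and in particular through their rank~\cite{BL83}.

Tree homomorphisms that neither copy nor delete subtrees preserve
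regularity~\cite{Kui99}.  Copying may destroy it, because a finite
automaton cannot compare large subtrees.  The HOM-problem is the task
of deciding, for a given automaton and homomorphism, whether the image
is regular.  Without weights, it is decidable by the work of
\textsc{Godoy}, \textsc{Gim\'enez}, \textsc{Ramos}, and
\textsc{\`Alvarez}~\cite{GG13,GGRA10}, and it is
EXPTIME-complete~\cite{CGGR12}.

For weights in~$\N$ and nondeleting, nonerasing homomorphisms,
\textsc{Maletti}, \textsc{N\'asz}, and \textsc{Paul}~\cite{MNP24}
showed that polynomial time suffices.  The image is nonregular exactly
if arbitrarily large subtrees get copied, which they call the large
duplication property.  The difficulty is to show that this property
implies nonregularity.  For this they represent the image by a grammar
with equality constraints, apply a pumping lemma for such
grammars~\cite{MN23}, and decompose the grammar into a sum of two.
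They then use \textsc{Ramsey}'s theorem twice and analyze the
constraints in the resulting derivations.  \textsc{N\'asz} later
treated fields by adapting this proof~\cite{Nas24}, and zero-sum free
semirings by a reduction to the unweighted problem~\cite{Nas23}.  Both
results require tetris-free homomorphisms, so neither covers all
inputs over~$\N$.  We know of no proof of the full theorem other than
that of~\cite{MNP24}.

We give a proof that works directly with the given automaton and
homomorphism.  Three ingredients are taken from earlier work.  The
criterion is that of~\cite{MNP24}.  The regular case is handled by the
linearization of~\cite{GG13}, which was equipped with weights
in~\cite{MNP24}.  The idea of varying one copy of a subtree against the
other copies, and of contradicting a rank bound for the resulting
matrix of weights, is again due to~\cite{MNP24}.  What is new is the
way in which this matrix is obtained and analyzed.  We build a single
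tree with two variables, placed so deep that the recurrence for the
image can be expanded without knowing what is substituted for them.
Each term of the expansion has rank at most one or has at most one
nonzero entry per column, and this already yields the contradiction.
The constraint grammars, their pumping lemma, the decomposition, and
\textsc{Ramsey}'s theorem all become unnecessary.  No result from the
literature is used in the proofs below.

\section{Preliminaries}
We write $\N = \{0, 1, 2, \dotsc\}$ and $[k] = \{1, \dotsc, k\}$.  The
\emph{support}~$\supp(A)$ of a mapping~$A$ into~$\N$ is the set of
arguments with nonzero value.  We let $\eq(s,t) = 1$ if $s = t$, and
$\eq(s,t) = 0$ otherwise.

\subsection*{Trees and Substitutions}
For a finite ranked alphabet~$\Sigma$ and a set~$Z$, let $T_\Sigma(Z)$
be the set of trees over~$\Sigma$ whose leaves may also be labeled by
elements of~$Z$, and let $T_\Sigma = T_\Sigma(\emptyset)$.  The
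positions of a tree~$t$ are words of positive integers as usual, and
the \emph{depth} of a position is its length.  The number of positions
is~$\size(t)$ and their maximal depth is~$\he(t)$.  We write $t(w)$~for
the label and $t|_w$~for the subtree at position~$w$, and $\pos_L(t)$
for the set of positions whose label is, or belongs to,~$L$.

Square brackets denote substitution for all occurrences of the
variables.  Thus $t[\seq u1k]$ replaces $\seq x1k$ by $\seq u1k$.
Likewise, $c[u]$ replaces $x$ by~$u$ in $c \in T_\Sigma(\{x\})$, and
$V[a,b]$ replaces $y$ by~$a$ and $z$ by~$b$ in
$V \in T_\Sigma(\{y,z\})$.

\subsection*{Tree Homomorphisms and Weighted Tree Automata}
A \emph{tree homomorphism} $h \colon T_\Sigma \to T_\Gamma$ is
specified by a tree $h(\sigma) \in T_\Gamma(\{\seq x1k\})$ for each
$\sigma \in \Sigma$ of rank~$k$, through
$h(\sigma(\seq t1k)) = h(\sigma)[h(t_1), \dotsc, h(t_k)]$.  Its size is
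the total size of the trees~$h(\sigma)$.  It is \emph{nondeleting} if
each~$h(\sigma)$ contains all of $\seq x1k$, and \emph{nonerasing} if
no~$h(\sigma)$ is a variable.  If it is both, then
$\size(t) \leq \size(h(t))$ for all~$t$.  The \emph{image} of
$A \colon T_\Sigma \to \N$ is then defined by the finite sums
$h_A(u) = \sum_{t \in h^{-1}(u)} A(t)$ for $u \in T_\Gamma$.

A \emph{weighted tree automaton} (WTA) $H = (Q, \Sigma, F, P, \wt)$ has
a finite set~$Q$ of states, final weights $F \colon Q \to \N$, a
set~$P$ of productions $\sigma(\seq q1k) \to q$ with $\sigma \in \Sigma$
of rank~$k$ and $\seq q1k, q \in Q$, and weights
$\wt \colon P \to \N \setminus \{0\}$.  Its size is $|Q|$ plus the total
size of the left-hand sides.  For $q \in Q$ we let
\begin{equation}
  \label{eq:wta}
  \wt_H^q \bigl(\sigma(\seq t1k) \bigr)
  = \sum_{p = (\sigma(\seq q1k) \to q) \in P} \wt(p)
  \prod_{i \in [k]} \wt_H^{q_i}(t_i) \enspace,
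\end{equation}
and $\sem H = \sum_{q \in Q} F(q) \cdot \wt_H^q$.  The mappings of the
form~$\sem H$ are called \emph{regular}.

A state~$q$ is \emph{final} if $F(q) \neq 0$.  A \emph{run} on a tree
labels its positions by states according to the productions, and it is
\emph{accepting} if the state at the root is final.  Since weights are
positive, $\wt_H^q(t) > 0$ if and only if some run on~$t$ has~$q$ at the
root.  The WTA is \emph{trim} if each production is used in an
accepting run.  We discard states that occur in no production, so each
state of a trim WTA occurs in an accepting run.

From now on, $H = (Q, \Sigma, F, P, \wt)$ is a trim WTA and
$h \colon T_\Sigma \to T_\Gamma$ is a nondeleting, nonerasing tree
homomorphism.  We let
\[ S = h_{\sem H} \qquad \text{and} \qquad
  S_q(u) = \sum_{t \in h^{-1}(u)} \wt_H^q(t) \enspace, \qquad
  \text{so that} \qquad S = \sum_{q \in Q} F(q) \cdot S_q \enspace. \]
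Sum~\eqref{eq:wta} over all preimages $\sigma(\seq t1k)$ of~$u$, and
group them by the symbol~$\sigma$ and the trees $u_i = h(t_i)$.  This
gives the recurrence on which the whole proof is based:
\begin{equation}
  \label{eq:rec}
  S_q(u) = \sum_{p = (\sigma(\seq q1k) \to q) \in P} \;\;
  \sum_{\substack{\seq u1k \in T_\Gamma \\ u = h(\sigma)[\seq u1k]}}
  \wt(p) \prod_{i \in [k]} S_{q_i}(u_i) \enspace.
\end{equation}
Here the outer sum ranges over all productions with target~$q$.

\begin{example}
  \label{ex:run}
  Let $H$ have the productions $\alpha \to q$, $\gamma(q) \to q$,
  $\psi(q,q) \to f$, and $\varphi(q) \to f$, of which the second has
  weight~$2$ and the others have weight~$1$.  Let $F(f) = 1$ and
  $F(q) = 0$.  Let $h$ leave $\alpha$, $\gamma$, and~$\psi$ unchanged,
  and let $h(\varphi) = \psi(x_1, x_1)$.  Then
  \[ S \bigl(\psi(\gamma^i(\alpha), \gamma^j(\alpha)) \bigr)
    = 2^i \cdot 2^j + 2^i \cdot \eq(i,j) \]
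  for all $i, j \in \N$, and $S$ vanishes on all other trees.  The
  support of~$S$ is a regular tree language, but we will see that
  $S$~is not regular.
\end{example}

\section{Substitutions Along Paths}
The trees that we need will be read off from paths in the following
graph.

\begin{definition}
  The \emph{production graph} has the vertex set~$Q$.  For each
  production $p = (\sigma(\seq q1k) \to q)$ and each $i \in [k]$, it
  has an edge~$(p,i)$ from~$q$ to~$q_i$.  This edge is \emph{copying}
  if $x_i$~occurs at least twice in~$h(\sigma)$.
\end{definition}

All paths are taken in this graph, and they may repeat vertices and
edges.  Since $H$~is trim, every state~$q$ is reachable from a final
state, and we can fix a tree $s_q \in \supp(S_q)$.  With the edge
$e = (p,i)$ above we associate the tree
\[ c_e = h(\sigma)[s_{q_1}, \dotsc, s_{q_{i-1}}, x, s_{q_{i+1}},
  \dotsc, s_{q_k}] \in T_\Gamma(\{x\}) \enspace. \]
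It contains~$x$ because $h$~is nondeleting, and its root is not~$x$
because $h$~is nonerasing.  Keeping only the summand for~$p$
in~\eqref{eq:rec}, we obtain
\begin{equation}
  \label{eq:edge}
  S_q(c_e[u]) \geq S_{q_i}(u) \qquad \text{for all } u \in T_\Gamma
  \enspace.
\end{equation}

\begin{lemma}
  \label{lm:inf}
  The set $\supp(S_q)$ is infinite if and only if an infinite path
  starts in~$q$.
\end{lemma}

\begin{proof}
  If $e_1 \dotsm e_n$ is a path from~$q$ to~$r$, then
  $c_{e_1}[\dotsm c_{e_n}[s_r] \dotsm]$ has height at least~$n$, and it
  belongs to~$\supp(S_q)$ by~\eqref{eq:edge}.  An infinite path thus
  yields an infinite support.  If there is no infinite path from~$q$,
  then no cycle is reachable from~$q$, and we use induction on the
  length of a longest path from~$q$.  By~\eqref{eq:rec}, each tree
  in~$\supp(S_q)$ has the form $h(\sigma)[\seq u1k]$ for a production
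  $\sigma(\seq q1k) \to q$ and trees $u_i \in \supp(S_{q_i})$.  The
  latter sets are finite by the induction hypothesis.
\end{proof}

\section{The Decision Procedure}
Our goal is the following theorem.  The alphabets may be fixed, as
in~\cite{MNP24}, or be part of the input.

\begin{theorem}[\cite{MNP24}]
  \label{thm:main}
  There is a polynomial-time algorithm that takes a trim WTA~$H$
  over~$\Sigma$ with weights in~$\N$ and a nondeleting, nonerasing tree
  homomorphism $h \colon T_\Sigma \to T_\Gamma$, and decides whether
  $h_{\sem H}$~is regular.
\end{theorem}

We keep the name of the criterion from~\cite{MNP24}, but state it for
the production graph.

\begin{definition}
  The pair $(H,h)$ has the \emph{large duplication property} if some
  infinite path contains a copying edge.
\end{definition}

In Example~\ref{ex:run}, the copying edge from~$f$ to~$q$ can be
followed by the loop at~$q$ forever, so the property holds.
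Theorem~\ref{thm:main} is the combination of three statements: the
property can be tested in polynomial time (Lemma~\ref{lm:decide}), its
absence makes~$S$ regular (Proposition~\ref{prop:reg}), and its
presence makes~$S$ nonregular (Theorem~\ref{thm:nonreg}).

\begin{lemma}
  \label{lm:decide}
  The large duplication property is decidable in time polynomial in
  the sizes of $H$~and~$h$.
\end{lemma}

\begin{proof}
  The production graph has at most $\size(H)$ vertices and edges.  We
  find the copying edges by counting variables in the
  trees~$h(\sigma)$.  For each of them, a graph search determines
  whether a cycle is reachable from its end.
\end{proof}

Without the property, only finitely many trees are ever copied, and
they can be written into the productions.  This is the linearization
of~\cite{GG13,MNP24}.

\begin{proposition}
  \label{prop:reg}
  If $(H,h)$ does not have the large duplication property, then $S$~is
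  regular.
\end{proposition}

\begin{proof}
  For a production $p = (\sigma(\seq q1k) \to q)$, let $J$~be the set
  of all~$i$ such that $(p,i)$ is copying.  By Lemma~\ref{lm:inf}, the
  set $\supp(S_{q_i})$ is finite for each $i \in J$.  For every choice
  of trees $u_i \in \supp(S_{q_i})$ with $i \in J$, we form a
  \emph{rule} $\ell \to q$ of weight
  $\wt(p) \prod_{i \in J} S_{q_i}(u_i)$.  Its left-hand side
  $\ell \in T_\Gamma(Q) \setminus Q$ arises from~$h(\sigma)$ by
  replacing $x_i$ with~$u_i$ if $i \in J$, and with~$q_i$ otherwise.  We
  do this for all~$p$ and merge equal rules by adding their weights.
  There are finitely many rules.  As each~$x_i$ with $i \notin J$
  occurs exactly once in~$h(\sigma)$, recurrence~\eqref{eq:rec} becomes
  \[ S_q(u) = \sum_{\ell \to q} \wt(\ell \to q)
    \prod_{w \in \pos_Q(\ell)} S_{\ell(w)}(u|_w) \enspace, \]
  where the sum ranges over the rules whose left-hand side agrees
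  with~$u$ on~$\pos_\Gamma(\ell)$.

  We now cut each rule $\ell \to q$ into productions.  Assign $q$~to the
  root of~$\ell$, the state~$\ell(w)$ to each $w \in \pos_Q(\ell)$, and a
  fresh state to every other position.  Each position
  in~$\pos_\Gamma(\ell)$ then determines a production.  The one at the
  root receives the weight of the rule, and the others receive
  weight~$1$.  Extending~$F$ by~$0$ on the fresh states gives a
  WTA~$H'$.  Each fresh state is the target of exactly one production,
  so by~\eqref{eq:wta} the mappings $\wt_{H'}^q$ with $q \in Q$ satisfy
  the displayed recurrence as well.  Induction on~$\size(u)$ gives
  $\wt_{H'}^q(u) = S_q(u)$, and hence $\sem{H'} = S$.
\end{proof}

For the converse, consider the weights in Example~\ref{ex:run} as a
matrix indexed by $i$~and~$j$.  It is the sum of a matrix of rank one
and an infinite diagonal matrix with positive diagonal, so its rank is
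infinite.  A WTA, however, only produces matrices of finite rank.
In~\cite{MNP24}, \textsc{Ramsey}'s theorem serves to reduce the general
case to a diagonal matrix.  We observe that much less is needed.

For a set~$I$, we say that a matrix $M \colon I \times I \to \Q$ has
\emph{finite rank} if it is a finite sum of matrices of the form
$(a,b) \mapsto f(a) \cdot g(b)$ with $f, g \colon I \to \Q$.  Such
matrices are closed under linear combinations and entrywise products.

\begin{lemma}
  \label{lm:rank}
  Let $I$~be infinite and $E \colon I \times I \to \Q$.  Suppose that,
  for every $b \in I$, the column $E(\cdot, b)$ has finitely many
  nonzero entries and $E(b,b) \neq 0$.  Then $E$~does not have finite
  rank.
\end{lemma}

\begin{proof}
  Otherwise the columns span a vector space of finite dimension, so
  finitely many of them span all others.  Then all columns vanish
  outside one finite set of rows, and $E(b,b) = 0$ for every~$b$ outside
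  this set.
\end{proof}

Columns with few nonzero entries will come from equality tests.

\begin{lemma}
  \label{lm:test}
  Let $V, V' \in T_\Gamma(\{y,z\})$ be distinct, and let
  $I \subseteq T_\Gamma$ contain only trees of size greater than
  $\size(V)$ and $\size(V')$.  For every $b \in I$ there is at most one
  $a \in I$ with $V[a,b] = V'[a,b]$.
\end{lemma}

\begin{proof}
  Choose a common position~$w$ of $V$~and~$V'$ with
  $V(w) \neq V'(w)$, and suppose that $V[a,b] = V'[a,b]$ with
  $a, b \in I$.  Then one of the two labels, say~$V(w)$, is a variable,
  and the tree substituted for it equals~$Z[a,b]$, where $Z = V'|_w$.
  The tree~$Z$ does not contain this variable, since no tree is a proper
  subtree of itself.  It does contain a variable, since it is smaller
  than $a$~and~$b$.  Hence either $V(w) = y$ and $a$~is obtained by
  substituting $b$ for~$z$ in~$Z$, or $V(w) = z$ and $a$~is the subtree
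  of~$b$ at the first position of~$y$ in~$Z$.  In both cases,
  $b$~determines~$a$.
\end{proof}

\begin{theorem}
  \label{thm:nonreg}
  If $(H,h)$ has the large duplication property, then $S$~is not
  regular.
\end{theorem}

\begin{proof}
  \emph{The witness.}  Let $e_1 e_2 \dotsm$ be an infinite path in which
  $e_n$~is copying.  Let $e_j$~lead from~$r_{j-1}$ to~$r_j$, and write
  $c_j$ for~$c_{e_j}$.  Since every state is reachable from a final
  state, we may assume that $r_0$~is final.  We let
  \[ m = \max_{\sigma \in \Sigma} \he(h(\sigma)) \qquad \text{and}
    \qquad B = c_{n+1}[\dotsm c_{n+m}[x] \dotsm] \enspace. \]
  The variable~$x$ occurs in~$B$, and only at depth at least~$m$.  It
  occurs at least twice in~$c_n$.  Let $U_n$~arise from~$c_n$ by replacing
  the leftmost~$x$ with~$B[y]$ and every other~$x$ with~$B[z]$.  Let
  $U_j = c_j[U_{j+1}]$ for $j = n-1, \dotsc, 1$, and let $U = U_1$.  By
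  Lemma~\ref{lm:inf}, the set
  \[ I = \{a \in \supp(S_{r_{n+m}}) \mid \size(a) > \size(U)\} \]
  is infinite.  We study the matrix $M \colon I \times I \to \N$ given by
  $M(a,b) = S(U[a,b])$.

  \medskip\noindent
  \emph{The expansion.}  Call a subtree~$V$ of~$U$ \emph{mixed} if it
  contains both $y$~and~$z$.  Every variable occurrence in~$U$ lies in
  one of the inserted copies of $B[y]$ or~$B[z]$, and the root of a mixed
  subtree lies in none of them.  Therefore the variables of a mixed
  subtree~$V$ have depth greater than~$m$ in~$V$.  So $V$~and~$V[a,b]$
  have the same positions and labels up to depth~$m$.

  Let $V$~be mixed.  We say that $\sigma$~\emph{fits}~$V$ if $V$~agrees
  with~$h(\sigma)$ on $\pos_\Gamma(h(\sigma))$.  Since
  $\he(h(\sigma)) \leq m$, the equation $V[a,b] = h(\sigma)[\seq u1k]$
  holds if and only if $\sigma$~fits~$V$ and $u_i = V|_w[a,b]$ for all
  $i \in [k]$ and $w \in \pos_{x_i}(h(\sigma))$.  For a
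  fitting~$\sigma$, let $V_i$~be the subtree of~$V$ at the leftmost
  position of~$x_i$ in~$h(\sigma)$.  Then \eqref{eq:rec} reads
  \begin{equation}
    \label{eq:expand}
    S_q(V[a,b]) =
    \sum_{\substack{p = (\sigma(\seq q1k) \to q) \in P \\
        \sigma \text{ fits } V}} \!\! \wt(p)
    \prod_{i \in [k]} \Biggl( S_{q_i}(V_i[a,b]) \!\!
    \prod_{\substack{w \in \pos_{x_i}(h(\sigma)) \\ V|_w \neq V_i}}
    \!\! \eq \bigl(V|_w[a,b], V_i[a,b] \bigr) \Biggr) .
  \end{equation}
  We call the factors $\eq(\dotsm)$ \emph{tests}.  Those with
  $V|_w = V_i$ are always~$1$ and have been left out.  Note that none of
  the index sets in~\eqref{eq:expand} depends on $a$~or~$b$.

  Starting from $M(a,b) = \sum_{q \in Q} F(q) \cdot S_q(U[a,b])$, we
  apply~\eqref{eq:expand} to every factor $S_q(V[a,b])$ with mixed~$V$
  until none is left.  This terminates because the~$V_i$ are proper
  subtrees of~$V$.  Multiplying out, we obtain~$M$ as a finite sum of
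  nonnegative products, each consisting of constants, tests, and factors
  $S_q(V[a,b])$ in which $V$~is not mixed.  We write
  \[ M = R + E \enspace, \]
  where $R$~is the sum of the products without a test and $E$~is the sum
  of the others.  In a product without a test, each factor depends on at
  most one of $a$~and~$b$, so $R$~has finite rank.  Each test compares
  two distinct subtrees of~$U$, so by Lemma~\ref{lm:test} a product with
  a test has at most one nonzero entry per column.  Hence every column
  of~$E$ has finitely many nonzero entries.

  \medskip\noindent
  \emph{The diagonal.}  The trees $\seq U1n$ are mixed.  In the
  expansion~\eqref{eq:expand} of $S_{r_{j-1}}(U_j[a,b])$, consider the
  summand for the production of the edge~$e_j$, whose symbol fits~$U_j$
  by construction.  Apart from the weight of this production and
  positive constants of the form~$S_q(s_q)$, the summand consists of
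  \begin{itemize}
  \item the factor $S_{r_j}(U_{j+1}[a,b])$ if $j < n$, and
  \item the factor $S_{r_n}(B[a])$ and one or more tests
    $\eq(B[b], B[a])$ if $j = n$, because $B[z] \neq B[y]$.
  \end{itemize}
  Since $F(r_0) > 0$, one of the products in~$E$ is thus a positive
  multiple of $S_{r_n}(B[a]) \cdot \eq(B[b], B[a])$.
  By~\eqref{eq:edge} we have $S_{r_n}(B[b]) \geq S_{r_{n+m}}(b) > 0$ for
  every $b \in I$.  All other products are nonnegative, so
  $E(b,b) > 0$.  By Lemma~\ref{lm:rank}, the matrix~$E$ does not have
  finite rank, and therefore neither does $M = R + E$.

  \medskip\noindent
  \emph{The contradiction.}  Suppose that $S = \sem{H'}$ for a
  WTA~$H'$.  For every $V \in T_\Gamma(\{y,z\})$ and every state~$q$
  of~$H'$, the matrix $(a,b) \mapsto \wt_{H'}^q(V[a,b])$ has finite rank.
  Indeed, if $V$~is a variable, then the matrix depends on one argument
  only, and otherwise the claim follows from~\eqref{eq:wta} by induction
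  on~$V$.  Taking $V = U$ shows that $M$~has finite rank, which we have
  just excluded.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\end{document}
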